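\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\ff}{\mathfrak{z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{ThmDefn}{{\sc Theorem/Definition}}
\newtheorem{lem}[ThmDefn]{{\sc Lemma}}
\newenvironment{Dem}[1][Proof]{\par\smallskip\noindent$\lhd$ {\sc #1 --}\ }{\hfill$\rhd$\par\medskip}
\numberwithin{equation}{section}

\title{{\sc An occupation time approach to the one-particle distribution function of relativistic diffusions}}
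\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I. Bailleul has shown that, in a strongly causal spacetime, the hitting distributions of spacelike hypersurfaces by a relativistic diffusion all derive from one function on the frame bundle, and that this function is annihilated by the adjoint of the generator. We give a short proof of this theorem, in which the function is obtained as the density of the mean occupation measure of the process. It\^o's formula gives the equation, H\"ormander's theorem gives the regularity, and the hitting distributions follow from a change of variable along each trajectory. The process may explode, and no bound on its coefficients is needed.
\end{abstract}

\noindent\textit{Mathematics Subject Classification}. Primary 60H10, Secondary 60J60, 83C99.

\tableofcontents

\section{Introduction}

A relativistic diffusion is a random timelike path whose velocity is driven by a Brownian noise. The first example was Dudley's process in Minkowski spacetime \cite{Dudley}, which Franchi and Le Jan carried over to Lorentzian manifolds \cite{FLJ}. Chevalier and Debbasch gathered this process and the models used by physicists into one class \cite{CD}. Bailleul then constructed the processes of that class on the orthonormal frame bundle of any spacetime, under the name of $(V,\ff)$-diffusions \cite{B}.

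A spacetime has no preferred time, so the state of such a particle is recorded when it goes through a spacelike hypersurface. The main result of \cite{B} says that all these records are governed by a single \emph{one-particle distribution function} $f$, provided the spacetime is strongly causal. It comes in three parts\footnote{We refer to the arXiv version of \cite{B} for numbering and proofs.}.
\begin{itemize}
\item Hitting distributions have smooth densities. All the hypersurfaces orthogonal to the velocity at a given point of phase space give the same density at that point, and this value defines $f$ (proposition/definition 5).
\item On a hypersurface with another slope, the density is $f$ times a Lorentz factor (proposition 6).
\item One has $L^*f=0$ away from the starting point, where $L$ is the generator (theorem 11).
\end{itemize}
The proof starts from the hypersurfaces. It builds an auxiliary diffusion over each of them, and most of its length goes into comparing the resulting densities. The same construction is used by Bailleul and Debbasch for a collision process \cite{BD}, the existence of densities being assumed there. We know of no other proof of the full statement.

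\medskip

We shall proceed in the opposite order. The mean proper time that the particle spends in a set defines a measure $G$, with no reference to any hypersurface. We show that $G$ has a smooth density solving $L^*f=0$, and we read each hitting distribution on $G$. Two hypersurfaces never have to be compared.

The idea of looking at $G$ comes from physics. The expression of a distribution function as an averaged proper time integral along world lines is due to de Groot and Suttorp; see the account of Debbasch, Rivet and van Leeuwen \cite[section 3.1]{DRvL}. Closest to us, Cai, Wang and Zhao \cite[section 4]{CWZ} integrate over proper time the density of a Langevin process in curved spacetime, and arrive at the stationary equation and the Lorentz factor. Their derivation is formal: densities are supposed to exist and to vanish at infinite proper time, and the flux is identified with a crossing probability on physical grounds. The techniques are classical too. For Green functions of hypoelliptic diffusions as occupation densities, see Tardif \cite[section 2]{T}. Counting crossings through the time spent in a thin slab is Kac's device \cite{Kac}. For piecewise smooth processes it leads to formulas of the same shape as \eqref{Crossing} below, as in Aza\"is and Genadot \cite[theorem 2.10]{AG}. Our contribution is to show that these ideas, together with one elementary consequence of strong causality, prove Bailleul's theorem in full. No result of the works quoted so far is used in the proof.

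\medskip

Section \ref{SectionFramework} recalls the definition of the processes and states the two outside results we rely on. The theorem is stated and proved in section \ref{SectionMain}. Section \ref{SectionComments} compares statement and proof with those of \cite{B}.

\medskip

\noindent\textbf{Notation.} Stratonovich differentials are written ${\circ d}$. Vector fields act on functions as derivations. Manifolds, metrics and coefficients are smooth, and hypersurfaces are embedded and without boundary.

\section{Relativistic diffusions in a Lorentzian manifold}
\label{SectionFramework}

\paragraph{a) Geometric framework.}
Let $(\MM,q)$ be an oriented and time-oriented Lorentzian manifold of dimension $1+d$ and signature $(+,-,\dots,-)$. We suppose it \textbf{\textit{strongly causal}}: each neighbourhood of a point contains an open neighbourhood of that point which any causal path visits during a single, possibly empty, interval of its parameter.

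Denote by $\OO\MM$ the set of pairs $\be=(m,\bfg)$, where $\bfg=(\bfg^0,\dots,\bfg^d)$ is a direct orthonormal basis of $T_m\MM$ with $\bfg^0$ future-directed. It is a principal $SO_0(1,d)$-bundle, whose part above a set $A\subset\MM$ is written $\OO A$. A vector field is \emph{vertical} if it is tangent to the fibres.

Let $H_0$ be the generator of the geodesic flow on $\OO\MM$. For $1\leq i\leq d$, let $V_i$ be the vertical field generating the hyperbolic rotations of the plane $(\bfg^0,\bfg^i)$. A function $u$ on $\MM$, seen as a function on $\OO\MM$, satisfies
\begin{equation}
\label{Fields}
V_iu=0,\qquad H_0u=du(\bfg^0),\qquad V_iH_0u=du(\bfg^i).
\end{equation}
The bracket $[V_i,V_j]$ generates the rotations of the plane $(\bfg^i,\bfg^j)$. So the $V_i$ and the $[V_i,V_j]$, $i<j$, form a basis of the vertical space at each point.

Fix a Haar measure $d\bfg$ on $SO_0(1,d)$, and hence on each fibre. Its product with the volume measure of $\MM$ is denoted by $\Vol$. Given a spacelike hypersurface $\VV$, write $\varpi_\VV$ for its future unit normal and $\sigma_\VV$ for its induced volume measure, and set $\Vol_{\OO\VV}=d\bfg\otimes\sigma_\VV$.

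\paragraph{b) Dynamics.}
Let $V$ be a vertical vector field and $a$ a function on $\OO\MM$ with values in the invertible $d\times d$ matrices. Set $X_k=\sum_i a_{ik}V_i$. Given $\be_0\in\OO\MM$ and a Brownian motion $w$ in $\RR^d$, consider the solution $\be_s=(m_s,\bfg_s)$, started from $\be_0$, of
\begin{equation}
\label{SDE}
{\circ d}\be_s=(H_0+V)(\be_s)\,ds+\sum_{k=1}^dX_k(\be_s)\,{\circ d}w^k_s.
\end{equation}
Its generator is
\begin{equation}
\label{Generator}
L=H_0+V+\frac12\sum_{k=1}^dX_k^2,
\end{equation}
and $L^*$ denotes the formal adjoint of $L$ with respect to $\Vol$. Applying \eqref{SDE} to functions of $m$, we see that $m_s$ is of class $\mcC^1$, with derivative $\bfg^0_s$. It is thus a future-directed timelike path parametrized by proper time.

The Markovian $(V,\ff)$-diffusions, which are the object of Bailleul's theorem, are of this form. For them, a rest frame $(\ff^0,\dots,\ff^d)$ of $T_m\MM$ is attached to each $\be$, and
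$$
a=\lambda^{1/2}A^{-1},\qquad \lambda=q(\ff^0,\bfg^0),\qquad A_{ij}=q(\ff^i,\bfg^j).
$$
The matrix $A$ is invertible because a non-zero vector cannot be both orthogonal to $\bfg^0$ and proportional to $\ff^0$.\footnote{In \cite{B} the generator is written $H_0+V+\frac{\lambda}{2}V_iB^{ij}V_j$, with $B$ symmetric and positive definite. Any such operator also has the form \eqref{Generator}, with $a=(\lambda B)^{1/2}$ and a modified vertical drift.}

\paragraph{c) Two classical results.}
The first is the existence theorem for stochastic differential equations on manifolds \cite[chapter V, section 1]{IW}. Equation \eqref{SDE} has a unique solution up to a lifetime $\zeta\in(0,\infty]$, from which time on it stays at a cemetery point. For $\varphi\in\mcC_c^\infty(\OO\MM)$, It\^o's formula holds at all times $s\geq0$, functions being null at the cemetery point. Its stochastic integrals have bounded integrands $X_k\varphi$, so
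\begin{equation}
\label{Ito}
\EE_{\be_0}\bigl[\varphi(\be_s)\bigr]-\varphi(\be_0)=\EE_{\be_0}\Bigl[\int_0^s L\varphi(\be_r)\,dr\Bigr].
\end{equation}

The second, which is also the source of regularity in \cite{B}, is H\"ormander's theorem \cite[theorem 1.1]{H}. \textit{Let $P=\frac12\sum_{k=1}^dX_k^2+X_0+c$, where the vector fields $X_0,\dots,X_d$ and the function $c$ are real and smooth. If $X_0,\dots,X_d$ and their iterated brackets span the tangent space at each point, then a distribution $u$ is smooth on any open set where $Pu$ is smooth.}

\section{One-particle distribution function}
\label{SectionMain}

\subsection{Statement}

The \textbf{\textit{occupation measure}} of the process is defined on the Borel sets of $\OO\MM$ by
$$
G(K)=\EE_{\be_0}\Bigl[\int_0^\zeta\mathbf{1}_K(\be_s)\,ds\Bigr].
$$
A hypersurface is called \textbf{\textit{achronal}} if no timelike path meets it twice.

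\begin{ThmDefn}
\label{Main}
Let $(\MM,q)$ be strongly causal and $\be_0\in\OO\MM$.
\begin{enumerate}
\item On $\OO\MM\backslash\{\be_0\}$, the measure $G$ has a smooth density $f(\be_0\,;\,\cdot)$ with respect to $\Vol$, and
$$
L^*f(\be_0\,;\,\cdot)=0.
$$
We call it the \emph{\textbf{one-particle distribution function}} of the diffusion.

\item Let $\VV$ be any spacelike hypersurface. Define on $\OO\VV\backslash\{\be_0\}$ the smooth function
$$
f_\VV(\be_0\,;\,\be)=q(\bfg^0,\varpi_\VV)\,f(\be_0\,;\,\be).
$$
For every Borel function $\varphi\geq0$ on $\OO\MM$ with $\varphi(\be_0)=0$,
\begin{equation}
\label{Crossing}
\EE_{\be_0}\Bigl[\sum_{s<\zeta,\ m_s\in\VV}\varphi(\be_s)\Bigr]=\int_{\OO\VV}\varphi(\be)\,f_\VV(\be_0\,;\,\be)\,\Vol_{\OO\VV}(d\be).
\end{equation}

\item Set $H=\inf\{s\geq0\,;\,m_s\in\VV\}$. If the path almost surely meets $\VV$ at most once, in particular if $\VV$ is achronal, then
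\begin{equation}
\label{Hitting}
\EE_{\be_0}\bigl[\varphi(\be_H)\mathbf{1}_{H<\infty}\bigr]=\int_{\OO\VV}\varphi(\be)\,f_\VV(\be_0\,;\,\be)\,\Vol_{\OO\VV}(d\be).
\end{equation}
For each $\be=(m,\bfg)\neq\be_0$ there exist achronal spacelike hypersurfaces through $m$ with tangent space $(\bfg^0)^\perp$ at $m$. The hitting densities of all of them take the same value $f(\be_0\,;\,\be)$ at $\be$.
\end{enumerate}
\end{ThmDefn}

The last assertion shows that $f(\be_0\,;\,\cdot)$ is the function defined in \cite{B}. The condition $\varphi(\be_0)=0$ is no restriction when $\be_0\notin\OO\VV$.

\subsection{Local clocks}

Strong causality is used only through the following lemma.

\begin{lem}
\label{Clock}
Each point $m$ of a spacelike hypersurface $\VV$ has an open neighbourhood $\mcU$ in $\MM$, over which $\OO\MM$ is trivial, with co-ordinates $(t,x)\in(-1,1)\times\RR^d$ such that
\begin{itemize}
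\item $\VV\cap\mcU=\{t=0\}$, and $\nabla t$ is timelike and future-directed;
\item any future-directed $\mcC^1$ timelike path $\gamma$, parametrized by proper time, lies in $\mcU$ during a single interval, on which $\frac{d}{ds}t(\gamma_s)\geq1$.
\end{itemize}
In particular, this interval has length at most $2$, and $\VV\cap\mcU$ is achronal.
\end{lem}

\begin{Dem}
Take co-ordinates $(t,x)$ near $m$ in which $\VV$ has equation $t=0$. The gradient $\nabla t$ is normal to $\VV$ at $m$, so it is timelike there. Multiplying $t$ by a constant, we can suppose that at $m$ it is future-directed, with $|\nabla t|:=q(\nabla t,\nabla t)^{1/2}>1$. On a small neighbourhood of $m$ these properties persist, $|t|<1$ and $\OO\MM$ is trivial. Let $\mcU$ be the open set that strong causality provides inside this neighbourhood. The reversed Cauchy-Schwarz inequality gives $\frac{d}{ds}t(\gamma_s)=q(\nabla t,\dot\gamma_s)\geq|\nabla t|\geq1$.
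\end{Dem}

We call such a set $\mcU$ a \textbf{\textit{clock domain}} for $\VV$. Given any $(m,\bfg)\in\OO\MM$, take a function vanishing at $m$, with gradient $\bfg^0$ at that point. Near $m$, its zero set is a spacelike hypersurface, to which the lemma applies. So clock domains cover $\MM$, and some achronal spacelike hypersurface goes through $m$ with tangent space $(\bfg^0)^\perp$.

\subsection{The equation $L^*f=0$}

The particle leaves every compact set for good. This allows us to send $s$ to infinity in It\^o's formula.

\begin{Dem}[Proof of point 1]
\textbf{\textit{a) Weak equation.}} A compact set $K\subset\OO\MM$ lies above the union of finitely many clock domains, say $n$. By lemma \ref{Clock}, the times at which $\be_s\in K$ are contained in $n$ intervals of length at most $2$. So $G(K)\leq2n$, and almost surely $\be_s\notin K$ for all large $s$. Taking for $K$ the support of $\varphi\in\mcC_c^\infty(\OO\MM)$, dominated convergence in \eqref{Ito} gives
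$$
\int L\varphi\,dG=-\varphi(\be_0).
$$
Thus $G$ is a Radon measure, and $L^*G=0$ on $\OO\MM\backslash\{\be_0\}$ in the sense of distributions, functions being identified with distributions by means of $\Vol$.

\smallskip

\noindent\textbf{\textit{b) Regularity.}} The adjoint of a vector field $X$ is $-X-\mathrm{div}X$. Hence
$$
L^*=\frac12\sum_{k=1}^dX_k^2+X_0+c,
$$
where $c$ is a smooth function and the field $X_0+H_0=-V+\sum_k(\mathrm{div}X_k)X_k$ is vertical.

Let $\mcL$ be the set of linear combinations, with smooth coefficients, of $X_0,\dots,X_d$ and their iterated brackets. It is stable under brackets, by Leibniz's rule. As $a$ is invertible, $\mcL$ contains the $V_i$. It therefore contains the $[V_i,V_j]$, then all vertical fields, then $H_0$, and finally the $[V_i,H_0]$. By \eqref{Fields}, the fields $H_0$ and $[V_i,H_0]$ project on the basis $\bfg^0,\dots,\bfg^d$ of $T_m\MM$. So $\mcL$ spans each tangent space of $\OO\MM$. By H\"ormander's theorem, $G$ has a smooth density on $\OO\MM\backslash\{\be_0\}$, and this density solves the equation in the classical sense.
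\end{Dem}

\subsection{Hitting distributions}

It remains to explain the Lorentz factor. A particle with velocity $\bfg^0$ needs a proper time of about $\ep/dt(\bfg^0)$ to go through the slab $\{0<t<\ep\}$. Weighting its occupation time by $dt(\bfg^0)/\ep=H_0t/\ep$ should therefore count its passage once. Here is the precise argument.

\begin{Dem}[Proof of points 2 and 3]
The two sides of \eqref{Crossing} define measures on $\OO\MM\backslash\{\be_0\}$ carried by $\OO\VV$. Since countably many clock domains for $\VV$ cover $\VV$, it is enough to show that these measures agree on $\OO\mcU\backslash\{\be_0\}$ for each such domain $\mcU$. Both are Radon measures on that set, the first one having mass at most $1$. So we may suppose $\varphi$ continuous, with compact support in $\OO\mcU\backslash\{\be_0\}$. Set
$$
\varphi_\ep=\frac1\ep\,\mathbf{1}_{\{0<t<\ep\}}\,(H_0t)\,\varphi,\qquad Z_\ep=\int_0^\zeta\varphi_\ep(\be_s)\,ds,
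$$
with $\varphi_\ep=0$ outside $\OO\mcU$. By the definition of $G$,
\begin{equation}
\label{Slab}
\EE_{\be_0}[Z_\ep]=\int\varphi_\ep\,dG.
\end{equation}
We let $\ep$ decrease to $0$ on each side.

\smallskip

\noindent\textbf{\textit{a) Left hand side.}} By lemma \ref{Clock}, the set $I=\{s<\zeta\,;\,m_s\in\mcU\}$ is an interval, which $s\mapsto t(m_s)$ maps onto an interval $J$, with derivative $(H_0t)(\be_s)\geq1$. Denoting by $S$ the inverse map, a change of variable gives
$$
Z_\ep=\frac1\ep\int_{J\cap(0,\ep)}\varphi(\be_{S(r)})\,dr.
$$
So $|Z_\ep|\leq\sup|\varphi|$. There are three cases.
\begin{itemize}
\item If $0\in J$, the path meets $\VV\cap\mcU$ at time $S(0)$ only. Being open in $[0,\zeta)$, the interval $I$ has no largest element, and neither has $J$. So $J$ contains $[0,\ep)$ for small $\ep$, and $Z_\ep\to\varphi(\be_{S(0)})$ by continuity.
\item If $J\subset(-\infty,0)$, then $Z_\ep=0$.
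\item If $J\subset(0,\infty)$, either the process never visits the support of $\varphi$, and $Z_\ep=0$, or it visits this compact set at a first time $s_1\in I$, and $Z_\ep=0$ for $0<\ep<t(m_{s_1})$.
\end{itemize}
In the last two cases the path does not meet $\VV\cap\mcU$. So $Z_\ep$ always converges to the sum in \eqref{Crossing}. By bounded convergence, $\EE_{\be_0}[Z_\ep]$ tends to the left hand side of \eqref{Crossing}.

\smallskip

\noindent\textbf{\textit{b) Right hand side.}} In the co-ordinates $(t,x)$ and a trivialization of $\OO\mcU$, we have $\Vol=\rho\,dt\,dx\,d\bfg$, with $\rho=|\det q|^{1/2}$. By point 1, the function $F=\varphi\,(H_0t)\,f(\be_0\,;\,\cdot)\,\rho$ is continuous with compact support, and
$$
\int\varphi_\ep\,dG=\frac1\ep\int_0^\ep\!\!\iint F(t,x,\bfg)\,dx\,d\bfg\,dt\;\longrightarrow\;\iint F(0,x,\bfg)\,dx\,d\bfg.
$$
Cramer's rule gives $|\nabla t|^2=q^{00}=\det(q_{ij})_{1\leq i,j\leq d}/\det q$, so that $\sigma_\VV=|\nabla t|\,\rho\,dx$. On $\OO\VV$ we also have $H_0t=q(\bfg^0,\nabla t)=|\nabla t|\,q(\bfg^0,\varpi_\VV)$. Hence
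$$
(H_0t)\,\rho\,dx\,d\bfg=q(\bfg^0,\varpi_\VV)\,\Vol_{\OO\VV}\quad\text{on }\{t=0\},
$$
and the above limit is the right hand side of \eqref{Crossing}. With \eqref{Slab}, this proves point 2.

\smallskip

\noindent\textbf{\textit{c) Point 3.}} If the path meets $\VV$ at most once, the sum in \eqref{Crossing} equals $\varphi(\be_H)\mathbf{1}_{H<\infty}$, which gives \eqref{Hitting}. Achronal hypersurfaces with $T_m\VV=(\bfg^0)^\perp$ were constructed after lemma \ref{Clock}. For any of them $\varpi_\VV(m)=\bfg^0$, so $f_\VV(\be_0\,;\,\be)=f(\be_0\,;\,\be)$.
\end{Dem}

\section{Comments}
\label{SectionComments}

\paragraph{The statements.}
Point 3 of theorem/definition \ref{Main} gives proposition/definition 5 and proposition 6 of \cite{B}, and point 1 then gives its theorem 11. The version for Minkowski spacetime, theorem/definition 2 of \cite{B}, is the case where $\VV$ is a spacelike hyperplane. The $H$-theorem of \cite{B} is a separate computation on positive solutions of $L^*f=0$, which we have not revisited.

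That timelike paths meet the hypersurfaces under study at most once is a standing property in section 3.3 of \cite{B}, although proposition 6 does not repeat it. Our hypothesis in point 3 is the weakest possible. Indeed, suppose $\be_0\notin\OO\VV$ and let $N$ be the number of visits to $\VV$. If \eqref{Hitting} holds for $\varphi=\mathbf{1}_{\OO\VV}$, then \eqref{Crossing} gives $\EE_{\be_0}[N]=\PP_{\be_0}(N\geq1)$, so $N\leq1$ almost surely. This fails for Dudley's process started from the origin of Minkowski spacetime and $\VV=\{t=1\}\cup\{t=2\}$. Formula \eqref{Crossing} is the form of the result that holds for every spacelike hypersurface.

\paragraph{The proofs.}
Both proofs rest on stochastic calculus and H\"ormander's theorem. That of \cite{B} needs four further steps, none of which appears above.
\begin{enumerate}
\item To get densities, the process is time-changed and pulled back along the normal variation of $\VV$ into a time-inhomogeneous diffusion on $\OO\VV$. Distant starting points are handled separately, by the Markov property. Here the bracket condition is checked once, for $L^*$ itself, wherever $\be_0$ lies.
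\item Tangent hypersurfaces are compared through a law of large numbers on shrinking sets. Here this comparison is the identity $q(\bfg^0,\bfg^0)=1$.
\item Transverse hypersurfaces are compared by replacing the diffusion with geodesics near $\VV$, using four lemmas and three successive limits. Here the Lorentz factor comes from the change of variable $r=t(m_s)$ and one bounded limit.
\item The equation $L^*f=0$ is recovered from the forward equation of the auxiliary diffusion, by following the Jacobian of the normal variation. Here it is It\^o's formula at $s=\infty$.
\end{enumerate}
The present proof also tells what happens at the starting point: one has $L^*G=-\delta_{\be_0}$ on the whole of $\OO\MM$. The one-particle distribution function is the Green function of the diffusion.

\end{document}
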